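\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\BP}{\mathsf{BP}}
\DeclareMathOperator{\bp}{\mathsf{bp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\begin{document}
\title[Billey--Postnikov posets in all Coxeter groups]{Billey--Postnikov posets, shortest root paths, and the Demazure product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaetz and Gao proved that the \emph{Billey--Postnikov (BP) decompositions} of an element of a finite Weyl group are detected by $J$-star patterns and are closed under union and intersection. Their proofs use case analysis and computer verification. We give short, uniform proofs of both theorems. A $J$-star arises as a shortest path of roots, and the two closure properties follow by applying parabolic projections to a factorization in the $0$-Hecke monoid. The second argument uses no roots and is valid in every Coxeter group, so it also proves the conjecture of Gaetz and Gao that BP posets exist in that generality.
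\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a complex reductive group with Borel subgroup $B$, Weyl group $W$, and simple reflections $S$. Each $J\subset S$ determines a parabolic subgroup $P_J$ and a factorization $w=w^Jw_J$ of each $w\in W$. The projection $G/B\to G/P_J$ maps the \emph{Schubert variety} $X(w)$ onto a Schubert variety $X^J(w^J)$. Richmond and Slofstra \cite{RS} showed that this map is a fiber bundle, with fiber $X(w_J)$, exactly when $w=w^Jw_J$ is a \emph{Billey--Postnikov (BP) decomposition}. These decompositions take their name from work of Billey and Postnikov on smoothness \cite{BP}, and they are surveyed in \cite{OR}. Their combinatorial definition (Definition~\ref{def:BP}) makes sense in any Coxeter group.

Gaetz and Gao \cite{GG} studied the family $\BP(w)$ of all subsets $J$ which give a BP decomposition of a fixed $w$. Their main structural result, for finite Weyl groups, is that $\BP(w)$ is a distributive lattice; they deduce it from a pattern criterion for membership in $\BP(w)$. We reprove the criterion and the lattice theorem, independently of each other and of the lemmas in \cite{GG}. The results of \cite{GG} on rationally smooth elements are not revisited here.

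\subsection{Patterns for BP decompositions}

The relevant patterns are recalled in Definition~\ref{def:star}. The case of maximal $J$ in type $A$ goes back to Alland and Richmond \cite{AR}.

\begin{theorem}[{Gaetz--Gao \cite[Thm.~1.1]{GG}}]\label{thm:patterns}
For an element $w$ of a finite Weyl group and $J\subset S$, we have $J\in\BP(w)$ if and only if $w$ contains no $J$-star.
\end{theorem}

The hard direction is to produce a $J$-star when $J\notin\BP(w)$. In \cite{GG} this is done separately in each classical type, and by computer in types $E$ and $F$. In Section~\ref{sec:patterns} we instead walk from a simple root to an inversion by adding as few positive roots as possible. Minimality forces the steps to be freely permutable, and this makes them a $J$-star.

\subsection{BP posets in arbitrary Coxeter groups}

\begin{theorem}\label{thm:lattice}
Let $W$ be any Coxeter group and $w\in W$. Then $\BP(w)$ is closed under pairwise intersection and union, and hence is a distributive lattice.
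\end{theorem}

For finite Weyl groups this is \cite[Thm.~1.2]{GG}. The proof there requires Theorem~\ref{thm:patterns} and, for unions, a second computer verification in the root systems up to $B_9$, $C_9$, $D_{10}$, $E_8$, $F_4$, and $G_2$. The general statement is \cite[Conj.~1.3]{GG}, which was established there in rank at most three. We know of no other earlier proof of either theorem.

Our proof, in Section~\ref{sec:lattice}, uses the map $p_J$ which erases the letters outside $J$ from a word and takes the Demazure product $*$ of what remains. This map is a well-known monoid homomorphism; see Berenstein--Greenstein--Li \cite{BGL}. The element $p_J(w)$ is the Bruhat maximum of $[e,w]\cap W_J$, whose existence is due to van den Hombergh \cite{vdH} and Billey--Fan--Losonczy \cite{BFL}. It is also known that $J\in\BP(w)$ if and only if this maximum is $w_J$ \cite{BP}, \cite[Prop.~4.2]{RS}. Our contribution is to recast that criterion as an equation
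\[
w=p_L(w)*p_J(w)\qquad\text{for some }L\subset S,
\]
to which further projections can be applied. Given two such equations, the theorem follows by substituting one into the other.

\section{Preliminaries}

\subsection{Coxeter groups and BP decompositions}

Let $(W,S)$ be a Coxeter system with length function $\ell$; see \cite{BB} for background. We write $D_L(w)$ and $D_R(w)$ for the left and right descent sets of $w$, and $\Supp(w)$ for the set of letters in any reduced word for $w$. For $J\subset S$, let $W_J$ be the subgroup generated by $J$, and let $W^J$ consist of the shortest elements of the cosets $wW_J$. Every $w$ factors uniquely as $w=w^Jw_J$ with $w^J\in W^J$ and $w_J\in W_J$, and this product is length-additive.

\begin{defin}[See \cite{RS,GG}]\label{def:BP}
We write $J\in\BP(w)$ if $\Supp(w^J)\cap J\subset D_L(w_J)$.
\end{defin}

\subsection{The Demazure product}

The \emph{$0$-Hecke monoid} is generated by $S$, subject to the braid relations and the relations $s*s=s$. It is standard (see \cite[\S2]{BGL}) that reduced words identify its elements with those of $W$, and that for $s\in S$ and $y\in W$,
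\[
s*y=\begin{cases} y & \text{if } s\in D_L(y),\\ sy&\text{otherwise,}\end{cases}
\qquad
y*s=\begin{cases} y & \text{if } s\in D_R(y),\\ ys&\text{otherwise.}\end{cases}
\]
Thus each letter either does nothing or raises the length by one. Multiplying in one letter at a time gives the following.
\begin{itemize}
\item[(D1)] We have $x*y=x'y$ for some $x'\in W$ with $\ell(x'y)=\ell(x')+\ell(y)$. If $xy$ is length-additive, then $x*y=xy$.
\item[(D2)] We have $x*y=y$ if and only if $\Supp(x)\subset D_L(y)$. Likewise, $x*y=x$ if and only if $\Supp(y)\subset D_R(x)$.
\end{itemize}

For $J\subset S$, set $p_J(s)=s$ if $s\in J$ and $p_J(s)=e$ otherwise. This respects the defining relations: the only case to check is a braid relation with exactly one of its two letters in $J$, and then both sides are sent to that letter. So $p_J$ extends to an endomorphism of $(W,*)$ which fixes $W_J$ pointwise. The relations do not change the set of letters in a word, so we also have:
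\begin{itemize}
\item[(D3)] $\Supp(p_J(w))=\Supp(w)\cap J$, and $p_J\circ p_K=p_{J\cap K}$.
\end{itemize}

\subsection{Root systems}

This subsection is needed only for Theorem~\ref{thm:patterns}. Let $W$ be the Weyl group of a finite reduced crystallographic root system $\Phi$, with invariant inner product $(\cdot,\cdot)$, positive roots $\Phi^+$, and simple roots $\{\alpha_s\}_{s\in S}$. Write $\beta\le\tau$ if $\tau-\beta$ is a nonnegative combination of simple roots. Let $\Phi_J$ be the set of roots in the span of $\{\alpha_s\}_{s\in J}$, let $\Phi_J^+=\Phi_J\cap\Phi^+$, and let $I(w)=\{\beta\in\Phi^+\mid w\beta<0\}$. We use three standard facts.
\begin{itemize}
\item[(R1)] Let $\beta,\gamma$ be distinct positive roots. If $(\beta,\gamma)<0$ then $\beta+\gamma$ is a root, and if $(\beta,\gamma)>0$ then $\beta-\gamma$ is a root \cite[\S9.4]{Hum}.
\item[(R2)] We have $s\in D_L(w)$ if and only if $w^{-1}\alpha_s<0$. Elements of $W_J$ preserve both $\Phi_J$ and $\Phi^+\setminus\Phi_J^+$, and elements of $W^J$ send $\Phi_J^+$ into $\Phi^+$.
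\item[(R3)] We have $s\in\Supp(v)$ if and only if $\alpha_s\le\tau$ for some $\tau\in I(v)$.
\end{itemize}
For (R3), note that an element without $s$ in its support does not change the coefficient of $\alpha_s$ in any root, so it inverts no $\tau\ge\alpha_s$. If instead $v=v_1sv_2$ is length-additive with $s\notin\Supp(v_2)$, then $\tau=v_2^{-1}\alpha_s$ satisfies $\tau\ge\alpha_s$ and $v\tau=-v_1\alpha_s<0$.

\begin{defin}[{\cite[Def.~3.1]{GG}}]\label{def:star}
A \emph{$J$-star} is a tuple $(\beta,c_1\gamma_1,\dots,c_k\gamma_k)$, with $\beta\in\Phi_J^+$, $\gamma_i\in\Phi^+\setminus\Phi_J^+$, and $c_i\in\mathbb{Z}_{>0}$, for which $\beta+\sum_{i\in A}c_i\gamma_i$ is a positive root for every $A\subset\{1,\dots,k\}$. It is \emph{contained} in $w$ if $\beta\notin I(w)$ and $\beta+\sum_{i=1}^kc_i\gamma_i\in I(w)$.
\end{defin}

\section{The Billey--Postnikov poset}

\subsection{Stars from shortest paths}\label{sec:patterns}

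In this subsection $W$ is a finite Weyl group. A \emph{path} from $\beta\in\Phi^+$ is a possibly empty sequence $(\gamma_1,\dots,\gamma_k)$ of positive roots such that $\beta+\gamma_1+\dots+\gamma_j$ is a root for every $j$. The path \emph{ends} at $\beta+\gamma_1+\dots+\gamma_k$. Both parts of the next lemma are well known (compare \cite[\S3]{Som}); we include their proofs.

\begin{lemma}\label{lem:paths}
Let $\beta\in\Phi^+$.
\begin{enumerate}
\item If $\tau\in\Phi^+$ and $\beta\le\tau$, then some path from $\beta$ ends at $\tau$.
\item If $(\gamma,\gamma')$ is a path from $\beta$, then $\gamma+\gamma'$ or $\beta+\gamma'$ is a root.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Induct on the height of $\delta=\tau-\beta$, the case $\delta=0$ being trivial. Since $(\delta,\delta)>0$, some simple root $\alpha\le\delta$ has $(\delta,\alpha)>0$. Hence $(\tau,\alpha)>0$ or $(\beta,\alpha)<0$. By (R1), $\tau-\alpha$ or $\beta+\alpha$ is a root. Apply the inductive hypothesis to $\beta\le\tau-\alpha$ or to $\beta+\alpha\le\tau$, and add the step $\alpha$ at the end or the beginning, respectively.

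(2) Let $\tau=\beta+\gamma+\gamma'$. Then
\[
0<(\beta+\gamma,\beta+\gamma)=(\tau,\beta)+(\tau,\gamma)-(\gamma',\beta)-(\gamma',\gamma).
\]
One of the four signed terms on the right is positive. By (R1), one of $\tau-\beta$, $\tau-\gamma$, $\gamma'+\beta$, $\gamma'+\gamma$ is a root, and each of these equals $\gamma+\gamma'$ or $\beta+\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Write $v=w^J$ and $u=w_J$.

Suppose that $J\notin\BP(w)$. Choose $s\in\Supp(v)\cap J$ with $s\notin D_L(u)$, and put $\alpha=\alpha_s$. By (R3) and Lemma~\ref{lem:paths}(1), some path from $\alpha$ ends in $I(v)$. Among all such paths, let $(\gamma_1,\dots,\gamma_k)$ be a shortest one, and let $\tau$ be its endpoint. We have $k\ge1$, since $v\alpha>0$.

No sum $\gamma_j+\gamma_{j+1}$ is a root, or we could merge two steps. By Lemma~\ref{lem:paths}(2), swapping two adjacent steps therefore gives another path to $\tau$, which is again shortest. It follows that \emph{every rearrangement of $(\gamma_1,\dots,\gamma_k)$ is a path from $\alpha$}. In particular, $\alpha+\sum_{i\in A}\gamma_i$ is a root for every $A\subset\{1,\dots,k\}$. Moreover, no $\gamma_i$ lies in $\Phi_J^+$. Otherwise $v(\tau-\gamma_i)=v\tau-v\gamma_i<0$ by (R2), so moving $\gamma_i$ to the end and deleting it would give a shorter path ending in $I(v)$.

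Now apply $u^{-1}$. By (R2) we have $u^{-1}\alpha\in\Phi_J^+$ and $u^{-1}\gamma_i\in\Phi^+\setminus\Phi_J^+$, so $(u^{-1}\alpha,u^{-1}\gamma_1,\dots,u^{-1}\gamma_k)$ is a $J$-star. It is contained in $w$, because $wu^{-1}\alpha=v\alpha>0$ and $wu^{-1}\tau=v\tau<0$. (If distinct roots are wanted in the star, collect equal steps into multiples $c_i\gamma_i$.)

For the converse we follow \cite{GG}. Suppose that $w$ contains a $J$-star $(\beta,c_1\gamma_1,\dots,c_k\gamma_k)$, and let $\tau=\beta+\sum_ic_i\gamma_i$. Since $u\beta\in\Phi_J$ and $v(u\beta)>0$, we have $u\beta\in\Phi_J^+$. Since $u^{-1}(u\beta)>0$, some simple root $\alpha_s\le u\beta$ has $u^{-1}\alpha_s>0$; thus $s\in J\setminus D_L(u)$. All $u\gamma_i$ are positive, so $\alpha_s\le u\beta\le u\tau$. Finally $u\tau\in I(v)$, so $s\in\Supp(v)$ by (R3). Hence $J\notin\BP(w)$.
\end{proof}

\subsection{Closure under intersection and union}\label{sec:lattice}

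From now on $W$ is any Coxeter group. Fix $w\in W$, and abbreviate $m_A=p_A(w)$ for $A\subset S$.

\begin{lemma}\label{lem:factor}
For $J\subset S$, the following are equivalent:
\begin{itemize}
\item[(a)] $J\in\BP(w)$;
\item[(b)] $w=m_L*m_J$ for some $L\subset S$;
\item[(c)] $w=x*m_J$ for some $x\in W$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $v=w^J$ and $u=w_J$. Then $w=v*u$, so $m_J=p_J(v)*u$. By (D2) and (D3), condition (a) is equivalent to $m_J=u$.

Assume (a), and take $L=\Supp(v)$. The support of $p_L(u)$ lies in $L\cap J\subset D_L(u)$, so
\[
m_L*m_J=v*p_L(u)*u=v*u=w.
\]
This gives (b), which clearly implies (c).

Assume (c). By (D1) there is a length-additive factorization $w=x'm_J$. As $x'\in wW_J$, we have $\ell(x')\ge\ell(v)$, and therefore $\ell(m_J)\le\ell(u)$. But (D1) also shows that $u$ is a length-additive right factor of $m_J=p_J(v)*u$. Hence $m_J=u$, which is (a).
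\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $J,K\in\BP(w)$. By Lemma~\ref{lem:factor}, there are $L,M\subset S$ with $w=m_L*m_J=m_M*m_K$. Applying the homomorphism $p_A$ gives
\begin{equation}\label{eq:project}
m_A=m_{A\cap L}*m_{A\cap J}=m_{A\cap M}*m_{A\cap K}\qquad\text{for every }A\subset S.
\end{equation}

\emph{Intersection.} By \eqref{eq:project} with $A=J$,
\[
w=m_L*m_J=(m_L*m_{J\cap M})*m_{J\cap K}.
\]
So $J\cap K\in\BP(w)$ by Lemma~\ref{lem:factor}.

\emph{Union.} Put $H=J\cup K$ and $N=L\cap M$. By \eqref{eq:project} with $A=L$,
\[
w=m_L*m_J=m_N*z,\qquad\text{where } z=m_{L\cap K}*m_J\in W_H.
\]
Applying $p_H$ to this equation gives $m_H=m_{N\cap H}*z$. Next, \eqref{eq:project} with $A=N$ reads
\[
m_N=m_N*m_{N\cap J}=m_N*m_{N\cap K}.
\]
By (D2) and (D3), the set $\Supp(m_{N\cap H})=\Supp(m_{N\cap J})\cup\Supp(m_{N\cap K})$ therefore lies in $D_R(m_N)$, and so $m_N*m_{N\cap H}=m_N$. Consequently
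\[
m_N*m_H=m_N*m_{N\cap H}*z=m_N*z=w,
\]
and $H\in\BP(w)$ by Lemma~\ref{lem:factor}.

Thus $\BP(w)$ is a sublattice of the lattice of all subsets of $S$, and so it is distributive.
\end{proof}

The construction of the BP poset in \cite[\S3.3]{GG} now applies to every Coxeter group of finite rank.

\begin{cor}
Suppose that $S$ is finite. Write $s\le_wt$ if every member of $\BP(w)$ containing $t$ also contains $s$. Then $\BP(w)$ is the set of order ideals of the preorder $\le_w$.
\end{cor}
\begin{proof}
Members of $\BP(w)$ are order ideals by the definition of $\le_w$, and $\emptyset,S\in\BP(w)$. The ideal generated by $t$ is the intersection of the members containing $t$, and every ideal is a finite union of such principal ideals. Theorem~\ref{thm:lattice} now shows that every ideal belongs to $\BP(w)$.
\end{proof}

The \emph{BP poset} $\bp(w)$ is the partial order associated with this preorder.

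\begin{ex}
Let $w=s_1s_2s_3s_2s_1$ in type $A_3$. For $J=\{s_1,s_3\}$, erasing letters gives $m_J=s_1*s_3*s_1=s_1s_3$. Both letters are right descents of $w$, so $w=m_S*m_J$ and $J\in\BP(w)$. For $J=\{s_1,s_2\}$, we find $m_J=s_1s_2s_1$, whereas $w_J=s_2s_1$. Hence this $J$ is not in $\BP(w)$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AR} T.~Alland and E.~Richmond, \emph{Pattern avoidance and fiber bundle structures on Schubert varieties}, J. Combin. Theory Ser. A \textbf{154} (2018), 533--550.

\bibitem{BGL} A.~Berenstein, J.~Greenstein, and J.-R.~Li, \emph{Hecke and Artin monoids and their homomorphisms}, arXiv:2405.18821.

\bibitem{BFL} S.~Billey, C.~K.~Fan, and J.~Losonczy, \emph{The parabolic map}, J. Algebra \textbf{214} (1999), 1--7.

\bibitem{BP} S.~Billey and A.~Postnikov, \emph{Smoothness of Schubert varieties via patterns in root subsystems}, Adv. in Appl. Math. \textbf{34} (2005), 447--466.

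\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Grad. Texts in Math. 231, Springer, 2005.

\bibitem{GG} C.~Gaetz and Y.~Gao, \emph{Billey--Postnikov posets, rationally smooth Schubert varieties, and Poincar\'e duality}, arXiv:2512.08168.

\bibitem{vdH} A.~van den Hombergh, \emph{About the automorphisms of the Bruhat-ordering in a Coxeter group}, Indag. Math. \textbf{36} (1974), 125--131.

\bibitem{Hum} J.~E.~Humphreys, \emph{Introduction to Lie algebras and representation theory}, Grad. Texts in Math. 9, Springer, 1972.

\bibitem{OR} S.~Oh and E.~Richmond, \emph{Coxeter groups and Billey--Postnikov decompositions}, in Handbook of Combinatorial Algebraic Geometry, Chapman and Hall/CRC, 2026; arXiv:2409.03096.

\bibitem{RS} E.~Richmond and W.~Slofstra, \emph{Billey--Postnikov decompositions and the fibre bundle structure of Schubert varieties}, Math. Ann. \textbf{366} (2016), 31--55.

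\bibitem{Som} E.~Sommers, \emph{$B$-stable ideals in the nilradical of a Borel subalgebra}, Canad. Math. Bull. \textbf{48} (2005), 460--472.

\end{thebibliography}
\end{document}
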